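\documentclass[prd,aps,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\Rb}{\bar R}
\newcommand{\cA}{{\cal A}}
\newcommand{\cV}{{\cal V}}

\begin{document}
\title{Final-State Interactions in Light-Cone Gauge to All Orders:\\
Which Prescriptions Are Boundary Conditions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the light-cone gauge and its transverse gauge link to all orders in the QCD coupling, for any bounded prescription of the light-cone singularity. We show that the prescription amounts to a boundary condition on the gauge potential if and only if it solves a classical Yang--Baxter equation. The only solutions are the advanced and retarded prescriptions and those of Mandelstam--Leibbrandt type. In the last case the transverse link is a Wiener--Hopf factor of the infinite light-like Wilson line, and it carries the whole Sivers asymmetry.
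\end{abstract}
\maketitle

Ji and Yuan \cite{jy} explained how the final-state interactions (FSI) behind the Sivers asymmetry \cite{sivers,bhs,collins} survive in the light-cone gauge $A^+=0$. With the advanced prescription for the pole at $q^+=0$, they reside in the wave function of the target. With the principal value (PV), which they associated with an antisymmetric boundary condition on $A_\perp$, the FSI come from a transverse gauge link at $\xi^-=\infty$. They verified this for one-gluon exchange in an Abelian model, and stated that every prescription gives the same answer once the link is included. To use this statement in QCD, one must know the non-Abelian field at infinity that belongs to a given prescription.

This field has been known to all orders only for the advanced and retarded prescriptions. The link itself was derived from multiple scattering in Refs.~\cite{bjy,bmp,gao}, and it is independent of the path if the field at infinity is a pure gauge \cite{gao}. The antisymmetric boundary condition, however, cannot be imposed in a non-Abelian theory \cite{popov,ckw}. Chirilli, Kovchegov and Wertepny replaced it by a weaker sub-gauge condition on $\partial_\perp\cdot A_\perp$, which they checked on the field of two point charges \cite{ckw}. For the Mandelstam--Leibbrandt (ML) prescription \cite{ml}, the one that follows from equal-time quantization \cite{bassetto}, they met a condition depending on $q^-$ and set it aside, leaving this case without a sub-gauge. The link has been used with the ML prescription in effective theory \cite{geis} and evaluated at one loop \cite{cs,is,abj}. To our knowledge, it has not been determined beyond that order.

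In this paper we treat all prescriptions together and to all orders. We show that each one defines a unique gauge, in which the transverse link reproduces the FSI. We then find every prescription that is a boundary condition on the potential itself. The ML prescription is among them. We give its boundary condition and its link explicitly, and we show that the Sivers asymmetry vanishes if the link is dropped. Thus it plays in QCD the role that the antisymmetric condition plays in Ref.~\cite{jy}. The results are identities for the operators before ultraviolet and rapidity renormalization, which we do not discuss. In matrix elements we assume regulators that respect gauge invariance, translations and $PT$.

We write $\xi=(\xi^-,y)$ with $y=(\xi^+,\xi_\perp)$, and $\partial_-=\partial/\partial\xi^-$. The gauge group is SU($N$), $N\ge2$, and $D_\mu=\partial_\mu+igA_\mu$. In a non-singular gauge, where $A_\mu$ vanishes at infinity, the quark distribution is
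\begin{equation}
f(x,k_\perp,S)=\frac12\int\frac{d\xi^-d^2\xi_\perp}{(2\pi)^3}\,e^{-ik\cdot\xi}\,
\langle PS|\bar\psi(\xi)L^{-1}(\xi)\,\gamma^+L(0)\psi(0)|PS\rangle\Big|_{\xi^+=0},
\label{tmd}
\end{equation}
with $k^+=xP^+$ and
\begin{equation}
L(\xi)=P\exp\Big(-ig\int_{\xi^-}^\infty d\eta^-A^+(\eta^-,y)\Big),\qquad U(y)=L(-\infty,y).
\end{equation}
We take the matrix element to be time-ordered, as in Ref.~\cite{abj}. It is then a functional average, and we can change the gauge in one field configuration at a time:
\begin{equation}
\psi'=\Omega\psi,\qquad\bar\psi'=\bar\psi\,\Omega^{-1},\qquad
A'_\mu=\Omega A_\mu\Omega^{-1}+\frac ig\,\partial_\mu\Omega\,\Omega^{-1}.
\label{gt}
\end{equation}
The action and the color-singlet sources of the nucleon are invariant whenever $\det\Omega=1$, even if $\Omega$ is not unitary.

Let $\bq=(q^-,q_\perp)$ be conjugate to $y$, with $h(y)=\int_\bq e^{-i\bq\cdot y}\hat h(\bq)$ and $\int_\bq=\int d^3\bq/(2\pi)^3$. Two translation-invariant inverses of $\partial_-$ can differ only by a multiple of $\delta(q^+)$. We therefore define a {\it prescription} by
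\begin{equation}
\frac1{[q^+]_r}={\rm PV}\frac1{q^+}-i\pi\,r(\bq)\,\delta(q^+),
\label{presc}
\end{equation}
where $r$ is any bounded measurable function, possibly complex. The advanced, retarded, PV and ML prescriptions have $r=-1$, $+1$, $0$ and $\sgn q^-$. We regard $r$ also as an operator on functions of $y$, and put $R=(1+r)/2$ and $\Rb=(1-r)/2$. In coordinate space $i/[q^+]_r$ is the operator
\begin{equation}
Gh(\xi)=\frac12\int d\eta^-\big[\sgn(\xi^--\eta^-)+r\big]\,h(\eta^-,y).
\end{equation}
For a function $\phi$ with limits at $\xi^-=\pm\infty$, direct integration gives
\begin{equation}
\phi=G\,\partial_-\phi+B[\phi],\qquad B[\phi]\equiv\Rb\,\phi(+\infty)+R\,\phi(-\infty).
\label{B}
\end{equation}
The boundary condition that goes with the prescription is thus $B[\phi]=0$.

We need two classes of functions of $y$. We say $h\in\cA$ if $\hat h$ is bounded and falls faster than any power of $\bq$, and $h\in\cV$ if the same holds for $|q_\perp|\hat h$. Since $1/|q_\perp|$ is locally integrable, all these functions are smooth and vanish at large $y$. The convolution of a bounded function with an integrable one is bounded, so $\cA\cV\subset\cA$. The inequality $|p_\perp+q_\perp|\le|p_\perp|+|q_\perp|$ then gives $\cV\cV\subset\cV$. Both classes are preserved by $R$, and a transverse derivative $\partial_i$ maps $\cV$ into $\cA$. For $J_i\in\cA$, the equation $\partial_\perp^2h=\partial_iJ_i$ has exactly one solution in $\cV$. We take the non-singular field to be smooth and to lie in $\cA$, with bounds that fall rapidly in $\xi^-$. Unless stated otherwise, equations hold order by order in $g$.

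The condition $A'^+=0$ reads $\partial_-\Omega=ig\,\Omega A^+$, and its general solution is
\begin{equation}
\Omega(\xi)=V(y)\,L(\xi).
\label{Om}
\end{equation}
We allow any $V=\exp\sum_{n\ge1}g^n\lambda_n$ with traceless $\lambda_n\in\cV$. At $\xi^-=\pm\infty$ the new potential tends to the pure gauges
\begin{equation}
a^{\rm out}_\mu=\frac ig\,\partial_\mu V\,V^{-1},\qquad
a^{\rm in}_\mu=\frac ig\,\partial_\mu(VU)\,(VU)^{-1}.
\label{apm}
\end{equation}
The Wilson line of $a^{\rm out}$ from $y$ to $y'$ is $V(y')V^{-1}(y)$ along any path. The transverse link is therefore
\begin{equation}
T(y)\equiv P\exp\Big(-ig\int_y^\infty dy'^\mu\,a^{\rm out}_\mu(y')\Big)=V^{-1}(y).
\end{equation}
It follows that $T\psi'=L\psi$ and $\bar\psi'T^{-1}=\bar\psi L^{-1}$, so the light-cone gauge operator with the link equals the operator in Eq.~(\ref{tmd}). The task is to find $V$.

Our first result is that {\it for every prescription there is exactly one $V$ such that
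\begin{equation}
B[\partial_iA'_i]=0,
\label{sub}
\end{equation}
and the propagator in this gauge has the pole (\ref{presc}).} For $r=0,\pm1$, Eq.~(\ref{sub}) reduces to the sub-gauge conditions of Ref.~\cite{ckw}. To prove the statement, we use Eq.~(\ref{apm}) to write the condition as
\begin{equation}
\partial_i\Big\{\partial_iV\,V^{-1}+R\big(V\,\partial_iU\,U^{-1}V^{-1}\big)\Big\}=0.
\label{sub2}
\end{equation}
At order $g^n$ this is $\partial_\perp^2\lambda_n=\partial_iJ_{n,i}$, where $J_{n,i}$ is traceless and is built from $U$ and $\lambda_1,\dots,\lambda_{n-1}$. Each of its terms has a factor with a transverse derivative, so $J_{n,i}\in\cA$. By induction, $\lambda_n$ exists and is unique. If $r(-\bq)=r(\bq)^*$, then $R$ preserves reality, every $\lambda_n$ is antihermitian, and $\Omega$ is unitary.

At lowest order, with $\chi(y)=\int d\xi^-A^+$, we find $\lambda_1=iR\chi$ and
\begin{equation}
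\Omega=1+ig\,GA^++O(g^2),\qquad A'_\mu=A_\mu-\partial_\mu GA^++O(g).
\label{low}
\end{equation}
Contracting two such fields with the Feynman-gauge propagator, for which $\langle A^+A^+\rangle=0$, gives
\begin{equation}
D^{\mu\nu}(q)=\frac{-i}{q^2+i\epsilon}\Big(g^{\mu\nu}-\frac{q^\mu n^\nu}{[q^+]_r}-\frac{n^\mu q^\nu}{[q^+]_{\tilde r}}\Big),
\qquad\tilde r(\bq)\equiv-r(-\bq),
\label{prop}
\end{equation}
where $n\cdot q=q^+$. This completes the proof.

Equation (\ref{sub}) restricts only the divergence of the potential. In an Abelian theory the full condition $B[A'_\mu]=0$ follows from it, because the fields at infinity are gradients. When does it follow in QCD? Our main result is that {\it the following four properties of a prescription are equivalent.

(a) For every field, $B[A'_\mu]=0$. In other words, $A'_\mu=GF'_{-\mu}$: the potential is obtained from the field strength with the same prescription.

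(b) For every field, $\Omega=1+ig\,G(\Omega A^+)$. In other words, $\Omega$ is the eikonal line with the prescription used in every denominator.

(c) For almost all $\bp$ and $\bq$,
\begin{equation}
r(\bp)\,r(\bq)+1=r(\bp+\bq)\,\big[r(\bp)+r(\bq)\big].
\label{yb}
\end{equation}

(d) Up to a set of measure zero, $r=-1$, or $r=+1$, or $r=\sgn\ell(\bq)$ with a nonzero real linear form $\ell$.}

We call the last family ML type. Up to a sign, it consists of the ML prescriptions $\sgn(n^*\cdot q)$ with an arbitrary auxiliary null vector $n^*$, together with their limits in which $\ell$ depends only on $q_\perp$. Invariance under transverse rotations leaves just four solutions, $r=\pm1$ and $r=\pm\sgn q^-$. Equation (\ref{yb}) is the modified classical Yang--Baxter equation for the operator $r$, whose connection with factorization problems was found by Semenov-Tian-Shansky \cite{sts}. It is also the condition for the usual splitting of $1/([p^+][q^+])$ into partial fractions, which is known to hold for ML and to fail for PV \cite{books}.

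To show that (a) implies (c), put $b_i=B[A'_i]=\Rb a_i^{\rm out}+Ra_i^{\rm in}$. Both fields at infinity have $F_{12}=0$, so
\begin{equation}
\partial_1b_2-\partial_2b_1=-ig\big(\Rb\,[a^{\rm out}_1,a^{\rm out}_2]+R\,[a^{\rm in}_1,a^{\rm in}_2]\big).
\end{equation}
By Eq.~(\ref{low}), $a_i^{\rm out}=-\partial_iR\chi$ and $a_i^{\rm in}=\partial_i\Rb\chi$ at lowest order. Choose $\chi=\chi_1\tau_1+\chi_2\tau_2$, with test functions $\chi_{1,2}$ and non-commuting generators $\tau_{1,2}$. At $y=0$,
\begin{equation}
\partial_1b_2-\partial_2b_1=ig\,[\tau_1,\tau_2]\int_\bp\int_\bq Y(\bp,\bq)\,(p_\perp\times q_\perp)\,
\hat\chi_1(\bp)\hat\chi_2(\bq)+O(g^2),
\end{equation}
where
\begin{eqnarray}
Y(\bp,\bq)&=&\Rb(\bp+\bq)R(\bp)R(\bq)+R(\bp+\bq)\Rb(\bp)\Rb(\bq)\nonumber\\
&=&\tfrac14\big\{1+r(\bp)r(\bq)-r(\bp+\bq)[r(\bp)+r(\bq)]\big\}.
\end{eqnarray}
The test functions are arbitrary, and $p_\perp\times q_\perp\neq0$ almost everywhere. Hence $b_i=0$ requires $Y=0$, which is (c).

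Property (b) leads to the same kernel. By Eq.~(\ref{B}) it is equivalent to $B[\Omega-1]=0$. Since $\det\Omega=1$, the term of order $g^2$ in $\tr\Omega$ is $-\frac12g^2\tr(GA^+)^2$. At $y=0$,
\begin{equation}
B\big[\tr(GA^+)^2\big]=\int_\bp\int_\bq Y(\bp,\bq)\,\tr\hat\chi(\bp)\hat\chi(\bq).
\end{equation}
As $Y$ is symmetric, this vanishes for all $\chi$ only if $Y=0$. Thus (b) also implies (c).

We now solve Eq.~(\ref{yb}). With $\bk=\bp+\bq$ it can be rearranged as
\begin{equation}
r(\bk)^2-1=\big[r(\bk)-r(\bk-\bq)\big]\big[r(\bk)-r(\bq)\big].
\end{equation}
Integrate the modulus over $\bk$ in any ball. Then let $\bq\to0$ through values at which the equation holds for almost all $\bk$. The second factor on the right is bounded, and the first tends to zero in $L^1$ because translations are continuous in $L^1$. Therefore $r^2=1$ almost everywhere. Equation (\ref{yb}) now says that $r(\bp+\bq)=r(\bp)$ for almost all pairs with $r(\bp)=r(\bq)$.

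Let $C_\pm$ be the sets on which $r=\pm1$, and let $O_\pm$ be the union of all open balls in which $r=\pm1$ almost everywhere. Suppose that $\bp$ and $\bq$ are Lebesgue density points of $C_+$. Then $C_+$ fills more than three quarters of two small equal balls around them. For every $\bk$ close to $\bp+\bq$, the set of $\bp'\in C_+$ with $\bk-\bp'\in C_+$ therefore has positive measure. By Fubini's theorem $r(\bk)=1$ for almost all such $\bk$, so $\bp+\bq\in O_+$. The same holds for $C_-$. In particular, each of the disjoint open sets $O_\pm$ is closed under addition. Their union has full measure, since almost every $\bp$ is a density point of $C_+$ or $C_-$, and then $2\bp\in O_+\cup O_-$.

If one of the two sets is empty, $r=\pm1$. Otherwise, consider the open convex cones that they generate. If the cones met, we would have $\sum t_i\bp_i=\sum s_j\bq_j$ with $\bp_i\in O_+$, $\bq_j\in O_-$ and positive coefficients. We could make the coefficients rational by a small change, compensated by moving $\bp_1$ inside $O_+$. Clearing denominators would then produce a point of $O_+\cap O_-$, which is impossible. The cones are therefore disjoint, and a plane $\ell(\bq)=0$ separates them. This gives $r=\sgn\ell$ and proves (d).

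It remains to derive (a) and (b) from (d), and this step also yields the link. For the prescriptions in (d), $R$ and $\Rb$ are complementary projectors. Their ranges $R\cA$ and $\Rb\cA$ are closed under derivatives, and also under products, because a half-space of momenta is closed under addition. We can therefore use the factorization method of Baxter and Atkinson \cite{baxter}. Put $K=U-1$ and define $V$ by iterating
\begin{equation}
V=1-R(VK).
\label{V}
\end{equation}
Then $VU=V+VK=1+\Rb(VK)$, so that
\begin{equation}
V\in1+R\cA,\qquad VU\in1+\Rb\cA.
\label{fact}
\end{equation}
The inverses, given by geometric series, lie in the same two sets. The determinants of $V$ and $VU$ are equal, so they lie in both sets and must be 1. By Eq.~(\ref{apm}),
\begin{equation}
\Rb\,A'_\mu(\xi^-=+\infty)=0,\qquad R\,A'_\mu(\xi^-=-\infty)=0.
\label{mlbc}
\end{equation}
This implies Eq.~(\ref{sub}), so $V$ is the unique solution found earlier, and (a) holds. Finally, $B[\Omega-1]=\Rb(V-1)+R(VU-1)=0$, which is (b). The equivalence is proved.

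For $r=\sgn q^-$, Eq.~(\ref{mlbc}) is the boundary condition of the ML gauge: {\it the potential has only positive frequencies in $\xi^+$ at $\xi^-=+\infty$, and only negative frequencies at $\xi^-=-\infty$.} Unlike the conditions accepted in Ref.~\cite{ckw}, it is nonlocal in $\xi^+$. Let $T_{\rm in}=(VU)^{-1}$ be the transverse link at $\xi^-=-\infty$, which enters the Drell--Yan process. Then Eq.~(\ref{fact}) states that
\begin{equation}
U=T\,T_{\rm in}^{-1},
\label{wh}
\end{equation}
with $T$ analytic and invertible in the lower half of the $\xi^+$ plane, and $T_{\rm in}$ in the upper half. {\it The final-state and initial-state links are the two Wiener--Hopf factors of the infinite light-like Wilson line.} Applying $\Rb$ and $R$ to $T-1=(T_{\rm in}-1)+KT_{\rm in}$ gives $T_{\rm in}=1-\Rb(KT_{\rm in})$ and $T=1+R(KT_{\rm in})$. Hence
\begin{equation}
T=1+RK-R(K\,\Rb K)+R\big(K\,\Rb(K\,\Rb K)\big)-\cdots.
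\label{T}
\end{equation}
Through two gluons,
\begin{eqnarray}
\ln T&=&-igR\chi-\frac{g^2}4\int d\xi_1^-d\xi_2^-\int_\bp\int_\bq e^{-i(\bp+\bq)\cdot y}\,\theta(p^-+q^-)\nonumber\\
&&\times\big\{\sgn(\xi_1^--\xi_2^-)+\theta(-p^-)-\theta(-q^-)\big\}\,
\big[\hat A^+(\xi_1^-,\bp),\hat A^+(\xi_2^-,\bq)\big]+O(g^3).
\end{eqnarray}
The first term contains the step function of the one-loop rule in Ref.~\cite{is}, where the momentum flows the opposite way. The second term involves gluons of negative frequency as well. The link is thus not obtained by attaching that step function to each gluon.

The ML link at $\xi_\perp$ depends on $U$ only at the same $\xi_\perp$. The PV link does not have this property. Put $X=\ln U$ and $V=e^Ze^{-X/2}$, so that $VU=e^Ze^{X/2}$. Equation (\ref{sub}) with $r=0$ becomes $\partial_\perp^2Z+\frac18\partial_i[X,\partial_iX]=O(g^4)$, and
\begin{equation}
T_{\rm PV}=U^{1/2}\exp\Big(\frac18\,\frac1{\partial_\perp^2}\,[X,\partial_\perp^2X]+O(g^4)\Big).
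\end{equation}
The Abelian result, one half of the eikonal phase, is corrected by an integral over the whole transverse plane.

A sub-gauge condition brings ghosts that live at infinity \cite{ckw}. At the usual formal level of the Faddeev--Popov procedure, Eq.~(\ref{mlbc}) makes them decouple. Write the gauge parameter as $Gh+\omega(y)$. The variation of $A'^+$ is $h$, independently of the field, so the determinant reduces to that of
\begin{equation}
\omega\ \longmapsto\ \partial_\perp^2\omega+ig\,\partial_i\big(\Rb\,[a_i^{\rm out},\omega]+R\,[a_i^{\rm in},\omega]\big).
\end{equation}
Let a ghost enter a vertex with momentum $\bk'$ and leave with $\bk$. By Eq.~(\ref{mlbc}), the first vertex requires $\ell(\bk')<\ell(\bk)<0$, and the second requires $\ell(\bk')>\ell(\bk)>0$. Thus $|\ell|$ decreases at every vertex, and the integrand of any closed ghost loop vanishes. None of our other results depends on this remark.

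Where, then, is the spin asymmetry in the ML gauge? Let $f_r^{(0)}$ be the distribution without the link, that is, Eq.~(\ref{tmd}) with the operator $\bar\psi'(\xi)\gamma^+\psi'(0)$. We claim that {\it for every prescription and to all orders,
\begin{equation}
f^{(0)}_r(x,k_\perp,S)=f^{(0)}_{\tilde r}(x,k_\perp,-S),
\label{odd}
\end{equation}
with $\tilde r$ as in Eq.~(\ref{prop}). In particular, for PV and for all prescriptions of ML type, $f_r^{(0)}$ is independent of the spin, and the entire Sivers function comes from the link.} For $r=\mp1$, $f_r^{(0)}$ is the full distribution of deep-inelastic scattering or of the Drell--Yan process, and Eq.~(\ref{odd}) is the sign reversal found by Collins \cite{collins}.

We adapt his argument so that it does not require $\Omega$ to be unitary. Let $\Theta$ be the antiunitary $PT$ operator. The map $\vartheta(O)=\Theta O^\dagger\Theta^{-1}$ is linear and satisfies $\langle PS|O|PS\rangle=\langle P,-S|\vartheta(O)|P,-S\rangle$. It reverses both the order of the operators and their times, so it preserves time ordering. Inside a time-ordered product it acts as
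\begin{equation}
A_\mu(\xi)\to A^\vartheta_\mu(\xi)=A_\mu(-\xi)^\top,\qquad
\bar\psi_a(\xi)\gamma^+\psi_b(0)\to\bar\psi_b(0)\gamma^+\psi_a(-\xi),
\end{equation}
where $a,b$ are color indices and $\top$ transposes them. By Eq.~(\ref{gt}), if $\Omega$ takes $A$ to $A'$, then $[\Omega(-\xi)^\top]^{-1}$ takes $A^\vartheta$ to $(A')^\vartheta$. The reflection exchanges the two infinities and reverses $\bq$, so $B_r[(A')^\vartheta](y)=B_{\tilde r}[A'](-y)^\top$. The uniqueness of the gauge (\ref{sub}) now gives
\begin{equation}
\Omega_r[A^\vartheta](\xi)=\big[\Omega_{\tilde r}[A](-\xi)^\top\big]^{-1}.
\end{equation}
Consequently
\begin{equation}
\vartheta\big(\bar\psi(\xi)\,\Omega_r^{-1}(\xi)\,\gamma^+\,\Omega_r(0)\,\psi(0)\big)
=\bar\psi(0)\,\Omega_{\tilde r}^{-1}(0)\,\gamma^+\,\Omega_{\tilde r}(-\xi)\,\psi(-\xi),
\end{equation}
and a translation by $\xi$ yields Eq.~(\ref{odd}).

One might ask three things of a prescription: that it keep real gauge fields real, that it be a boundary condition in the sense of (a), and that it leave the whole asymmetry to the link. The advanced prescription has the first two properties, PV has the first and the third, and ML has the last two. {\it Unless the Sivers function vanishes, no prescription has all three.} Indeed, by Eq.~(\ref{low}) reality requires $r(-\bq)=r(\bq)^*$. In the list (d) this leaves only $r=\pm1$, for which $f_r^{(0)}$ contains the full asymmetry up to a sign.

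As a check, consider the scalar diquark model of Refs.~\cite{bhs,jy}, with nucleon, quark and diquark masses $M$, $m$ and $\lambda$. To first order in the quark charge $e_1$, the links give $T^{-1}(\xi_\perp)T(0)=1+ie_1[R\chi(\xi_\perp)-R\chi(0)]$. Let $k_1$ and $k_2$ be the quark momenta entering and leaving the operator, with $k_1^+=k_2^+=xP^+$. A gluon exchanged between the links and the spectator contributes
\begin{eqnarray}
\delta f&\propto&\int d^3\bk_1\,d^3\bk_2\,\big[\delta^2(k_\perp-k_{1\perp})-\delta^2(k_\perp-k_{2\perp})\big]\,R(\bk_2-\bk_1)\nonumber\\
&&\times\frac{\Phi(k_1)\Phi(k_2)}{(k_{1\perp}-k_{2\perp})^2}\,
\bar u(PS)(\not\!k_2+m)\gamma^+(\not\!k_1+m)u(PS),
\end{eqnarray}
where $1/\Phi(k)=(k^2-m^2+i\epsilon)[(P-k)^2-\lambda^2+i\epsilon]$ and the omitted factor is independent of $r$. The difference of delta functions is odd under $k_1\leftrightarrow k_2$. So is the spin-dependent part of the numerator, which for transverse spin is proportional to $(m+xM)\,S_\perp\times(k_{1\perp}-k_{2\perp})$. The asymmetry therefore involves only the even part of $R$. For ML this is $[\theta(q^-)+\theta(-q^-)]/2=1/2$, exactly as for PV. Each $k^-$ integral then gives a factor proportional to $1/\Lambda$, where $\Lambda(k_\perp^2)=k_\perp^2+(1-x)m^2+x\lambda^2-x(1-x)M^2$. The remaining transverse integral gives
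\begin{equation}
\delta f\big|_{\rm spin}\propto(m+xM)\,\frac{S_\perp\times k_\perp}{k_\perp^2\,\Lambda(k_\perp^2)}\,
\ln\frac{\Lambda(k_\perp^2)}{\Lambda(0)},
\end{equation}
with the same coefficient as for PV. This is the full asymmetry of Ref.~\cite{jy}, as Eq.~(\ref{odd}) requires.

The ML construction is more than a formal series when the field is weak. The norm $\|h\|=\int_\bq|\hat h(\bq)|$, with the operator norm on color matrices, is submultiplicative and is not increased by $R$ or $\Rb$. The Dyson series gives $\|K\|\le\exp(g\int d\xi^-\|A^+\|)-1$. If $g\int d\xi^-\|A^+\|<\ln2$, the series (\ref{V}) and (\ref{T}) therefore converge geometrically. So do their derivatives, since $j$ derivatives of the $n$th term are bounded by a constant times $n^j\|K\|^{n-j}$ for $n\ge j$.

Some restriction on the field is necessary, because a matrix function need not have a factorization of the form (\ref{wh}) \cite{gk}. For an explicit SU(2) example, let $z=(\xi^++i\rho)/(\xi^+-i\rho)$ with $\rho>0$, so that $z-1$ has only positive frequencies and $z^{-1}-1$ only negative ones. Let $s=\sin\alpha$ and $c=\cos\alpha$, where $\alpha(\xi_\perp)$ is smooth and has compact support, and take
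\begin{equation}
U=\begin{pmatrix}c^2+s^2z&-sc\,(z-1)\\ sc\,(z^{-1}-1)&c^2+s^2z^{-1}\end{pmatrix}.
\end{equation}
This is the Wilson line of a non-singular field, obtained by switching $\alpha$ on smoothly along $\xi^-$. Multiplication shows that its factors are
\begin{equation}
T=\begin{pmatrix}1&(1-z)\tan\alpha\\0&1\end{pmatrix},\qquad
T_{\rm in}^{-1}=1+(z^{-1}-1)\tan\alpha\begin{pmatrix}-sc&-s^2\\c^2&sc\end{pmatrix}.
\end{equation}
At each $\xi_\perp$, factors that tend to 1 at large $\xi^+$ are unique by Liouville's theorem. Here they diverge as $\alpha\to\pi/2$, although the original field stays smooth. The ML gauge thus exists to all orders in perturbation theory, but not for every strong field.

In summary, every bounded prescription for the light-cone singularity defines a unique gauge in perturbative QCD, and in each of them the transverse link reproduces the final-state interactions. The prescription is a boundary condition on the potential only if it is advanced, retarded or of ML type. In the ML case the link is the Wiener--Hopf factor (\ref{T}) of the light-like Wilson line, and the single spin asymmetry comes entirely from it.

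\end{document}
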